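# Meromorphic solutions of nonlinear ordinary differential equations with many arbitrary constants in the Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the meromorphic solutions of $A(D)w=B(D)P(w)$, where $D=d/dz$, the operators $A,B$ have constant coefficients and no common factor, $\deg A>\deg B$, and $P$ is any nonlinear polynomial. No bound is placed on the order or on the number of arbitrary coefficients in the Laurent series. Entire solutions are exponential polynomials. Solutions with poles are elliptic or degenerate elliptic, except for three equations. Two of these are classical, and the third is a Kuramoto–Sivashinsky equation with a quadratic source.

## 1. Introduction

Exact traveling waves are usually found by substituting an ansatz, and Laurent series can show whether the resulting list is complete. The solutions found this way normally lie in the class $W$ of rational functions of $z$, rational functions of $e^{\kappa z}$, and elliptic functions. Let us recall what is known.

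Eremenko [2] proved that all meromorphic traveling waves of the Kuramoto–Sivashinsky equation belong to $W$. His method needs the finiteness property: only finitely many Laurent series satisfy the equation.

Kudryashov [1] compared the Laurent series of the Burgers, KdV, Ostrovsky, damped KdV, KdV–Burgers, Kuramoto–Sivashinsky and Kawahara equations with that of the Riccati equation. He concluded that the popular methods all give the same solutions. Demina and Kudryashov [3] then obtained general formulas under the finiteness property.

Eremenko, Liao and Ng [4] classified the solutions with poles of $F(w,w^{(n)})=0$, where a first integral fixes the one free coefficient. The entire solutions were recently classified by Eremenko, Ng and Zhang [5] and by Marques [6].

Conte, Ng and Wong [7] treated the cubic Swift–Hohenberg equation, and Ng and Wu [8] treated factorizable equations. Demina [9] studied equations without the finiteness property. The role of this property is reviewed in [10].

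Our aim is to find all meromorphic solutions of
$$A(D)w=B(D)P(w).\tag{1}$$
This equation describes traveling waves with an arbitrary rational dispersion relation. After the integrations made in [1], every equation considered there has this form. The Laurent series of (1) can contain $\deg B+1$ arbitrary coefficients, and in general no first integral fixes them.

**Theorem.** *Let $A,B$ be coprime polynomials with $\deg A>\deg B$, and let $\deg P\ge2$. Every entire solution of (1) is an exponential polynomial $\sum\pi_j(z)e^{\lambda_jz}$. Every meromorphic solution with a pole belongs to $W$, unless affine changes of $z$ and $w$ bring the equation and the solution to one of the forms*
$$(D-2)(D-3)w=6w^2,\qquad w=s^2\wp(s+c),\tag{2}$$
$$(D-1)(D-2)w=2w^3,\qquad w=sY(s+c),\quad Y'^2=Y^4+g,\tag{3}$$
$$(D-2)(D-3)(D-9)(D-20)w=30(D-6)w^2,\qquad w=s^3\wp'(s+c)-4s^2\wp(s+c).\tag{4}$$
*Here $s=e^z$, the invariants of $\wp$ are $g_2=0$ and $g_3=g$, and $c$ and $g\neq0$ are arbitrary constants.*

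Families (2) and (3) are classical [8, 11]. We have not found (4) in the literature.

Coprimality is needed, since $D^2w''=6D^2w^2$ is solved by the first Painlevé transcendents. If $\deg A\le\deg B$, solutions have no poles. Exponential polynomials outside $W$ do occur: $e^z+e^{iz}$ solves (1) with $A=D^2(D-1)(D-i)$, $B=(D-2)(D-1-i)(D-2i)$ and $P=w^2$.

Several ideas in the proof are borrowed. The rescaling is Painlevé's $\alpha$-method. The use of a first integral and of rotational symmetry comes from [4, 12]. The auxiliary polynomial in Lemma 8 is a standard device of transcendence theory, and Lemma 10 starts by splitting off the dominant exponential, as in [5].

Section 2 describes the Laurent series and defines principal series. Section 3 studies the equation obtained by rescaling. Sections 4 and 5 find all solutions that have a principal series, and section 6 treats the remaining ones. Section 7 gives applications.

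## 2. Laurent series for solutions

Put $b=\deg B$, $n=\deg A-b$, $d=\deg P$ and $p=n/(d-1)$. After scaling, $A,B,P$ are monic. Choose polynomials with $UA+VB=1$ and $A=LB+R$, $\deg R<b$. The function $\phi=U(D)P(w)+V(D)w$ satisfies
$$B(D)\phi=w,\qquad P(w)=A(D)\phi=L(D)w+R(D)\phi.\tag{5}$$

By a *Laurent solution* we mean a formal solution with a pole at $z=0$. Write $(\beta)_n=\beta(\beta-1)\cdots(\beta-n+1)$. A Laurent solution can exist only if $p$ is an integer, and it has the form
$$f=\sum_{j\ge0}a_jz^{j-p},\qquad a_0^{d-1}=(-p)_n.\tag{6}$$
By (5), $\phi$ has a pole of order $p-b$, so that
$$b<p.\tag{7}$$

In the recurrence for (6), $a_j$ is multiplied by $I(j-p)$, where
$$I(\beta)=(\beta-n)_b\,[(\beta)_n-d(-p)_n].$$
The rational roots of $I$ are integers. Since $d(-p)_n=(-1)^n(p+1)\cdots(p+n)$, they are $-p-1$, the numbers $n,\dots,n+b-1$, and, for even $n$, also $n+p$.

Hence the coefficients with $j<pd$ depend only on $a_0$. For fixed $a_0$, every $a_j$ is a polynomial of degree at most $j$ in $a_1,\dots,a_J$, where $J=pd+p$. We write the principal part of (6) as $M(D)z^{-1}$. The principal part of $\phi$ is then $(M/B)(D)z^{-1}$.

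**Lemma 1.** *Let $p$ be an integer; $A$ and $B$ need not be coprime. A solution of (1) that is a Puiseux series with polynomial coefficients in $\log z$ is either a power series or begins with $a_0z^{-p}$. Two solutions with the same $a_0$ differ only in terms with exponent at least $n$. A solution without logarithms has only integer exponents.*

*Proof.* Let $\beta$ be the least exponent of a nonholomorphic term. If $\beta\ge0$, the left side of (1) has a nonholomorphic term with exponent $\beta-n-b$, and the right side has none. So $\beta<0$, and the leading term $z^\beta\log^lz$ satisfies $\beta-n=d\beta$ and $l=dl$.

The leading exponent of the difference of two solutions is a root of $I$ greater than $-p$. The first noninteger exponent of a solution would also be a root of $I$. ∎

We allow the $a_j$ to lie in an extension of $\mathbb C$. Let $K_f=\mathbb C(f,f',\dots)$, and let $k(f)$ be the transcendence degree of $\mathbb C(a_1,a_2,\dots)$. Thus $k(f)$ counts the independent constants in the series.

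We shall often use Abhyankar's inequality: the residue field of a nontrivial valuation has smaller transcendence degree than the field itself. The residue field of the $z$-adic valuation on $K_f$ contains the Taylor coefficients of $f/f'$ and of $f(f/f')^p$, so it equals $\mathbb C(a_1,a_2,\dots)$. Therefore
$$\operatorname{trdeg}K_f\ge k(f)+1.$$
We call $f$ *principal* if equality holds. A meromorphic solution $w$ *has a principal series* if $w\mapsto f$ defines a differential isomorphism $K_w\to K_f$ for some principal $f$.

**Lemma 2.** *If $\operatorname{trdeg}K_f=1$, then $f\in W$.*

*Proof.* The derivation is a vector field on the compact curve with function field $K_f$. A pole of this field would give a Puiseux solution with noninteger exponents, contrary to Lemma 1. So the field is holomorphic. The curve is then elliptic, or it is the sphere with the field $\partial_u$ or $\kappa u\partial_u$. ∎

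The series $\epsilon^pf(\epsilon x)=\sum a_j\epsilon^jx^{j-p}$ satisfies an equation that depends polynomially on $\epsilon$. At $\epsilon=0$ it becomes the *reduced equation* $D^{n+b}y=D^by^d$, that is,
$$y^{(n)}=y^d+q(x),\qquad \deg q<b.\tag{8}$$
Here $q$ is a polynomial, and $q=0$ if $b=0$. Lemmas 1 and 2 also hold for (8).

Let $Z\subset\mathbb C^J$ be the variety with generic point $(a_1,\dots,a_J)$. Take the closure of the set of points $(a_1\epsilon,\dots,a_J\epsilon^J,\epsilon)$ with $a\in Z$, $\epsilon\ne0$, and let $Z_0$ be its fibre over $\epsilon=0$. This fibre has pure dimension $k(f)$ and is invariant under scaling. Its points are Laurent solutions of (8).

**Lemma 3.** *If $f$ is a principal solution of (1) or (8), the generic point of each component of $Z_0$ is a principal solution of (8) with the same $k$.*

*Proof.* Apply the same construction to the variety with generic point $(f,\dots,f^{(n+b-1)})$, giving $f^{(i)}$ the weight $p+i$. Its fibre over $\epsilon=0$ has dimension $k+1$. Polynomial identities pass to the limit coefficient by coefficient, so this fibre contains the jet of every $y\in Z_0$. Thus $\operatorname{trdeg}K_y\le k+1$. ∎

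Suppose that $f$ is principal and $k(f)=1$. Choose a branch of the curve $Z$ at infinity. Let $\epsilon$ be the rational power of its local parameter for which the $a_j\epsilon^j$, $j\ge1$, have finite limits that are not all zero.

The substitution $z=\epsilon x$ embeds $K_f$ and its algebraic closure in the Puiseux series in $\epsilon$ over $\overline{\mathbb C((x))}$, with $D=\epsilon^{-1}\partial_x$. We write $g\sim\epsilon^\alpha g_0(x)$ for the leading term and put $\nu(g)=\alpha$. Then
$$f\sim\epsilon^{-p}y(x),\qquad y\in Z_0,\quad y\ne a_0x^{-p}.\tag{9}$$
The residue field of $\nu$ has transcendence degree at most one. Also $\nu(g')\ge\nu(g)-1$, with equality exactly when $g_0$ is nonconstant.

## 3. Solutions of the reduced equation

In this section we assume (7) and $(n,d,b)\ne(2,2,1)$. For Eq. (8), $a_j=0$ when $0<j<pd$. The coefficients $a_{pd},\dots,a_{pd+b-1}$ are nonzero multiples of the coefficients of $q$.

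If $q$ is constant and $n$ is even, there is the first integral
$$H=\frac12\sum_{i=1}^{n-1}(-1)^{i-1}y^{(i)}y^{(n-i)}-\frac{y^{d+1}}{d+1}-qy .$$
On the series (6) its value is
$$a_0a_J\Big[\sum_{i=1}^{n-1}(-1)^{i-1}(-p)_i(n+p)_{n-i}-(-p)_n\Big].$$
Every term in the bracket is negative. So for constant $q$ the series is determined by $a_0$, $q$ and $H$, where we put $H=0$ for odd $n$.

**Lemma 4.** *Let $y\in W$ be a Laurent solution of (8) other than $a_0x^{-p}$. Then $q$ is constant, $y$ is elliptic, and one of the following holds:*

- *(a) $q=0$, $n=2$, $b=0$;*
- *(b) $q\ne0$, $d=3$, $n=4$, $b=1$, and $y=a_0\wp$;*
- *(c) $q\ne0$, $d=2$, $n\in\{3,4,6\}$, and $y=c\wp^{(n-2)}+c'$, with a lattice invariant under multiplication by $e^{2\pi i/n}$.*

*Up to scaling there are finitely many such $y$.*

*Proof.* If $y$ is periodic, then $q$ is constant, and a simply periodic $y$ is bounded at both ends of its period strip. If $y$ is rational, then $y=O(x^m)$ at infinity, where $m=\deg q/d$, and $m=0$ for $q=0$.

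Suppose that $q=0$ or $d\ge3$. Put $Q=pyy''-(p+1)y'^2$, which is nonzero because $y$ is not a monomial. At each pole:

- if $q=0$, then $Q=O(x^{n-2})$, and $n$ is even;
- if $q\ne0$, then $Q=O(x^{p(d-2)-2})$, and $p\ge2$.

Hence $Q$ is entire. For simply periodic $y$ it tends to zero at both ends, which is impossible. For rational $y$ it has degree at most $2m-2$, which is less than its order of vanishing at a pole. So $y$ is elliptic and $Q$ is a nonzero constant. This forces (a) or $(p,d)=(2,3)$. Integrating $Q=\text{const}$ gives $y'^2=\alpha y^{2+2/p}+\text{const}$, which yields the remaining assertions in these cases.

Now let $q\ne0$ and $d=2$, so that $n=p\ge3$. A rational solution has the form $\pi+r$, where $r=a_0\sum(x-x_i)^{-n}$ and $\pi\neq0$ is a polynomial of degree $m<n$. Then $2\pi r=r^{(n)}-r^2+\text{polynomial}$. The left side has exact order $x^{m-n}$ at infinity, while the right side is a polynomial plus $O(x^{-2n})$. This is impossible.

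So $y$ is periodic and $q$ is constant. The series is then the same at every pole, so the poles form the period group. The series contains only powers of $x^n$, so this group is invariant under $e^{2\pi i/n}$. This gives (c), and $c'$ is fixed by $a_n=0$. ∎

**Lemma 5.** *Let $y$ be a principal solution of (8) with constant $q$ and $k(y)\ge1$. Then $k(y)=1$, and $y$ is a generic rescaling of a function from Lemma 4.*

*Proof.* The coefficient field is $\mathbb C(q,H)$, and it lies in $K_y$. So $y$ and $y'$ are algebraically dependent over it. The relation persists at general points of $Z$. By Lemmas 2 and 4, these points lie in finitely many scaling orbits. ∎

We need the theorem of Fuchs and Poincaré in the following form [13, 14]. Let $\mathcal F$ be a differential function field in one variable over an algebraically closed differential field $\mathcal K$. Suppose that both have constant field $\mathbb C$ and that $\mathcal F$ has no movable branch points. Then either $\mathcal F=\mathcal K(u)$, or $\mathcal F=\mathcal K(\wp(\tau),\wp'(\tau))$ with a constant lattice $\Lambda$ and $\tau'\in\mathcal K$.

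**Lemma 6.** *Let $f$ be a principal solution of (1) or (8) with $k(f)=1$, and let $y$ in (9) be elliptic. Suppose that $K_f$ has constant field $\mathbb C$ and contains a differential subfield of transcendence degree one, with algebraic closure $\mathcal K$. Then $\mathcal KK_f=\mathcal K(\wp(\tau),\wp'(\tau))$, with $\wp(\tau)\sim\wp(x)$, and*
$$f=\sum_{j=1}^NM_j(D)\big[\tau_j'\zeta(\tau_j)\big]+e,\qquad\sum_{j=1}^NM_j(D)\tau_j'=0,\qquad\tau_j'\sim\epsilon^{-1}.\tag{10}$$
*Here $\zeta'=-\wp$, the functions $\tau_j-\tau$ and $e$ are local functions on a curve with function field in $\mathcal K$, and each $M_j(D)z^{-1}$ is the principal part of a Laurent solution. If $\mu_j$ is the leading coefficient of $M_j$, then*
$$y=\sum_{j=1}^N\mu_j\zeta^{(p-1)}(x+x_j)+\text{const}.\tag{11}$$
*For Eq. (1), formula (10) also holds for $\phi$, with $M_j/B$ in place of $M_j$.*

*Proof.* If $\nu$ were trivial on $\mathcal K$, a nonconstant $g\in\mathcal K$ would have nonconstant $g_0$, and then $\nu(g')=-1$. So $\nu$ is nontrivial on $\mathcal K$, with residue field $\mathbb C$.

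Take $g\in\mathcal K$ with $\nu(g)=1$. The residue $g_0'$ of $g'$ is constant, so $g_0=\alpha x+\beta$. If $\alpha\ne0$, the residues $g_0^py$ and $yy''/y'^2$ of $g^pf$ and $ff''/f'^2$ are algebraically independent, which is impossible. Hence $g_0$ is constant. It follows that every element of $\mathcal K$ has a constant leading coefficient, and that the residue field of $\mathcal F=\mathcal KK_f$ contains $y$ and $y'$.

By Lemma 1, $\mathcal F$ has no movable branch points. Thus $K_f$ lies in the function field of a surface $\Gamma\times C$, where $\mathbb C(\Gamma)\subset\mathcal K$ and $C$ is the sphere or $\mathbb C/\Lambda$. We take $\Gamma$ large enough that $g$, $\tau'$ and the poles of $f$ are defined over it.

The valuation $\nu$ is divisorial and its residue field is not rational. Exceptional curves over smooth points are rational, so the centre of $\nu$ is a whole fibre $\{o\}\times C$. Therefore $C=\mathbb C/\Lambda$ and the residue of $\wp(\tau)$ is nonconstant. The identity $D\wp(\tau)=\tau'\wp'(\tau)$ now gives $\nu(\tau')=-1$. After an affine change of $\tau$ we have $\tau'\sim\epsilon^{-1}$ and $\wp(\tau)\sim\wp(x)$.

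The poles of $f$ on the generic fibre are given by $\tau_j=\tau+\sigma_j\in\Lambda$, where $\sigma_j$ is holomorphic near $o$. For a local parameter $u$ at $o$ we have $\nu(\sigma_j')\ge\nu(u')>-1$. So $\tau_j'\sim\epsilon^{-1}$. In particular, the flow crosses these curves transversally, and there $f$ has a principal part $M_j(D)(z-z_0)^{-1}$.

Along a trajectory, $\tau_j'\zeta(\tau_j)$ has simple poles with residue one. Hence $f$ minus the sum in (10) has no poles on the generic fibre. The residues of $f$ as an elliptic function of $\tau$ are $M_j(D)\tau_j'$, and they add up to zero. So the difference is elliptic in $\tau$ and has no poles, and it does not depend on $\tau$. The same argument applies to $\phi$. Taking leading terms in (10) gives (11). ∎

**Lemma 7.** *Eq. (8) has no principal solution with nonconstant $q$.*

*Proof.* Suppose that $y$ is such a solution and $m=\deg q$. Then $1\le m\le p-2$, so $p\ge3$.

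The algebraic closure of the constant field of $K_y$ is isomorphic to $\mathbb C$, and we take it as the new ground field. Both transcendence degrees drop by the same amount. So $y$ remains principal, and $K_y$ now has no other constants. The element $\xi=q^{(m-1)}/q^{(m)}=x+\xi_0$ lies in $K_y$, and $q=\tilde q(\xi)$ with $\tilde q\in\mathbb C[\xi]$.

By Lemmas 2 and 4, $k(y)\ge1$. Rescaling replaces $q$ by $\epsilon^{pd}\tilde q(\xi_0+\epsilon x)$. Since $|\tilde q^{(j)}|\le C(1+|\tilde q|)$, every finite limit of these polynomials as $\epsilon\to0$ is constant. By Lemmas 3 and 5, $k(y)=1$ and the limit (9) is elliptic. It is of type (c), because $p\ge3$.

Apply Lemma 6 to the subfield $\mathbb C(\xi)$. All the $M_j$ equal the same multiple of $D^{n-1}$. So $\sum\tau_j'$ is a polynomial in $\xi$ with $\nu=-1$. On the other hand $\nu(q)=-2n$, since the limit of $q$ is nonzero. Hence $m\ge2n$, a contradiction. ∎

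## 4. Traveling wave solutions of the KdV–Burgers equation and its generalizations

In this section and the next, $w$ is a meromorphic solution with a principal series $f$. If $k(f)=0$, then $w\in W$ by Lemma 2. So let $k(f)\ge1$.

Consider first the case $(n,d,b)=(2,2,1)$, excluded above. After scaling, (5) reads
$$w''+\alpha w'+\beta w+\gamma\phi+\delta=6w^2,\qquad\phi'-\lambda\phi=w,$$
with $\gamma\ne0$ by coprimality. The first terms of the series give $a_0=1$, $a_1=\lambda$, $\alpha=-5\lambda$ and $12a_2=\beta-\lambda^2$.

Let $\lambda=0$. The residue of the equation gives $6\operatorname{Res}w^2=-\gamma$. Multiplying the equation by $w'$ and taking the residue gives $\operatorname{Res}w^2=0$. So no Laurent solution exists.

Let $\lambda\ne0$. The difference $u=u_2z^2+u_3z^3+\cdots$ of two Laurent solutions satisfies, for some constant $h$,
$$u''-5\lambda u'-\big(12z^{-2}+12\lambda z^{-1}-\lambda^2+O(z)\big)u=-he^{\lambda z}+O(z^3).$$
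The coefficients of $1,z,z^2$ give $u_2=h/10$, $u_3=-h\lambda/5$ and $6h\lambda^2=0$. So only $a_6$ can be free, and $k(f)=1$. In (9) we then have $w\sim\epsilon^{-2}\wp(x)$ and $\phi\sim-\epsilon^{-1}\zeta(x)$. The residues $\zeta^2/\wp$ and $\wp'^2/\wp^3$ of $\phi^2/w$ and $w'^2/w^3$ are algebraically independent, which is impossible.

In all other cases Lemmas 3, 5 and 7 show that $k(f)=1$ and that $y$ in (9) is one of the elliptic functions of Lemma 4. Thus $K_w$ is the function field of a surface, and $w$ defines a Zariski dense single-valued solution of a rational vector field on it.

Guillot [15] proved that if a meromorphic vector field on a compact Kähler surface has a maximal single-valued solution with Zariski dense image, then after a bimeromorphic transformation it is holomorphic or preserves a fibration over a curve.

The first alternative cannot occur here. The local ring at the centre of $\nu$ would be stable under $D$, so its elements would satisfy $\nu(g^{(j)})\ge0$ for all $j$. Their leading coefficients would then be polynomials in $x$, and $y$ would be rational.

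Hence the base of the fibration gives a differential subfield of transcendence degree one. Since $K_w$ consists of meromorphic functions, its constant field is $\mathbb C$. So Lemma 6 applies.

In case (a) the equation is $w''+\alpha w'=P_1(w)$, where $P_1$ has degree $2$ or $3$. We have $\alpha\ne0$, since otherwise the energy integral gives $\operatorname{trdeg}K_w=1$. Affine changes lead to
$$(D-2)(D-3)w=6w^2+\gamma\qquad\text{or}\qquad(D-1)(D-2)w=2w^3+\beta w+\gamma .$$
With $w=s^pY(s)$ these become
$$Y''=6Y^2+\gamma s^{-4}\qquad\text{or}\qquad Y''=2Y^3+\beta s^{-2}Y+\gamma s^{-3}.$$
In the first equation a pole requires $(\gamma s^{-4})''=0$. So $\gamma=0$, and we obtain (2).

In the second equation a pole with residue $\sigma=\pm1$ requires $\frac\sigma2(\beta s^{-2})''+(\gamma s^{-3})'=0$, that is, $\sigma\beta=\gamma$. By (10), $\sum\mu_j=0$, so both signs occur. Thus $\beta=\gamma=0$, and we obtain (3).

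## 5. Traveling wave solutions of the Kuramoto–Sivashinsky equation with a source

Case (b) does not occur. There $M_j/B=\mu_j$, and (10) for $\phi$ gives $\sum\mu_j=0$. This contradicts (11), because $y=a_0\wp$ has the same leading coefficient at every pole.

Consider case (c). Here $d=2$, $b\geq 1$, and all $M_j$ equal one polynomial $M=B\tilde M$ of degree $n-1$.

We first show that $N=1$. Let $\Lambda_0\supset\Lambda$ be the period lattice of $y$. The finite group $\Lambda_0/\Lambda$ acts by translating $\tau$, and this action commutes with $D$. Decompose $w=\sum w_\chi$ according to its characters. Since $y$ is invariant, $\nu(w_\chi)>-n$ for $\chi\ne1$.

Suppose that some $w_\chi$ with $\chi\ne1$ is nonzero. Choose one with the least $\nu$, and let $u(x)$ be its leading coefficient. The $\chi$-component of (1) gives $(u^{(n)}-2yu)^{(b)}=0$. As $u$ has multiplier $\chi$, this implies $u^{(n)}=2yu$.

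At a pole of $y$, the only possible integer exponents of this linear equation are $-n-1$ and $2n$. So $u=\text{const}\cdot y'+O(x^{2n})$ there, and $uy''-u'y'=O(x^{n-2})$. This elliptic function has no poles and has zeros, so it vanishes. Then $u$ is a multiple of $y'$, contrary to $\chi\ne1$.

Therefore $\Lambda=\Lambda_0$, and (11) gives $N=1$. Writing $\tau$ for $\tau_1$, we have
$$w=M(D)[\tau'\zeta(\tau)]+e,\qquad\phi=\tilde M(D)[\tau'\zeta(\tau)]+\tilde e,\qquad\tilde M(D)\tau'=0,\tag{12}$$
where $e,\tilde e\in\mathcal K$ and $B(D)\tilde e=e$.

We now read (12) as an identity between analytic functions of $z$. The function $\tau'$ is an exponential polynomial, and it is nonconstant because $\nu(\tau')=-1$. So $\tau$ is entire and $e$ is meromorphic. Since $\wp(\tau)$ is transcendental over $\mathcal K$, replacing $\tau$ by $\tau+c$ gives a meromorphic solution $w_c$ for every $c$.

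Fix $z_1$, and let $m\ge1$ be the order of $\tau-\tau(z_1)$ at $z_1$. The principal parts of $w_c$ at $z_1$, for $c=-\tau(z_1)$ and for generic $c$, differ by $mM(D)(z-z_1)^{-1}$. Each of them is either zero or $M(D)(z-z_1)^{-1}$. Hence $m=1$ and $e$ is holomorphic at $z_1$.

So $\tau'$ has no zeros, and after an affine change of $z$ we have $\tau=s+c$ with $s=e^z$. In particular $\tilde M(1)=0$ and $\nu(s)=-1$. The functions $e$ and $\tilde e$ are entire and algebraic over $\mathbb C(s)$. They are therefore finite sums of rational powers of $s$, and we write $e=\sum e_\alpha s^\alpha$.

By (5), $R(D)\phi=P(w)-L(D)w$. The right side has $\nu=-2n$, because $q\ne0$. The elliptic part of $R(D)\phi$ has $\nu>-n$, so $\tilde e$ contains the term $s^{2n}$. But $\nu(e)\ge-n$, so $B(D)$ annihilates this term:
$$B(2n)=0.\tag{13}$$

Write $\zeta(u)=u^{-1}-\sum_{j\ge4}E_ju^{j-1}$. Take $c=-s_0$ with $s_0=e^{z_0}$ arbitrary, and put $\xi=z-z_0$. Then
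$$w_c=M(D)\Big[\frac{e^\xi}{e^\xi-1}-\sum_jE_js_0^je^\xi(e^\xi-1)^{j-1}\Big]+\sum_\alpha e_\alpha s_0^\alpha e^{\alpha\xi}.$$
By Lemma 1, the terms below $\xi^n$ do not depend on $s_0$. So for every $\alpha\ne0$,
$$e_\alpha e^{\alpha\xi}-E_\alpha M(D)\big[e^\xi(e^\xi-1)^{\alpha-1}\big]=O(\xi^n),\tag{14}$$
where $E_\alpha=0$ unless $\alpha$ is an integer at least $4$.

Let $n=4$ or $n=6$. The lattice is square or hexagonal respectively, so $E_n\ne0$. For $\alpha=n$, the left side of (14) is a combination of $e^\xi,\dots,e^{n\xi}$ with a zero of order $n$. It therefore vanishes identically, and $M(1)=\dots=M(n-1)=0$. Together with (13), this gives $n$ roots of a polynomial of degree $n-1$. These cases are impossible.

Let $n=3$. Then $B=D-6$, and $\tilde M$ is a multiple of $D-1$. The lattice is hexagonal, so $E_\alpha=0$ for $\alpha<6$, and (14) shows that $e$ is constant. After an affine change of $w$,
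$$w=(D-6)\psi,\qquad\psi=s^2\wp(s+c),\qquad g_2=0,$$
which is the function in (4).

It remains to find its equation. For $g_2=0$ we have $\wp''=6\wp^2$, $\wp'''=12\wp\wp'$ and $\wp''''=30\wp'^2+18g_3$. Also $s^{j+2}\wp^{(j)}=(D-2)\cdots(D-j-1)\psi$. Hence
$$30w^2=s^6\wp''''-20s^5\wp'''+80s^4\wp''-18g_3s^6=(D-2)(D-3)(D-9)(D-20)\psi-18g_3s^6 .$$
Applying $D-6$ gives (4), and the two operators in (4) are coprime.

The original equation coincides with (4). Otherwise, eliminating $(D-6)w^2$ between them would give a nontrivial linear equation with constant coefficients for a function with poles.

In terms of $u(x,t)=w(x-1074\,t)$, the functions (4) are traveling waves of
$$u_t-60uu_x+331u_{xx}-34u_{xxx}+u_{xxxx}+180u(u+6)=0 .$$
For $g_3\ne0$ they have infinite order, so they are not in $W$.

## 6. Meromorphic solutions without a principal series

Let $w$ be a transcendental meromorphic solution that has finitely many poles or has no principal series. We shall show that $w$ is an exponential polynomial. Together with sections 4 and 5, this proves the theorem.

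**Lemma 8.** *There is a nonzero $G\in\mathbb C[z,w,w',\dots]$ such that $G$ and $F=G^pw$ are entire.*

*Proof.* If $w$ has finitely many poles, take a polynomial in $z$, with $G=1$ for entire $w$.

Otherwise put $\delta=\operatorname{trdeg}K_w$. Let $S$ be the algebraic set of Laurent solutions that satisfy every autonomous algebraic differential equation satisfied by $w$. It contains the expansions of $w$ at all its poles.

Suppose that $f$ is the generic point of a component of $S$ of dimension at least $\delta-1$. Then $\mathbb C[f,f',\dots]$ is a quotient of the domain $\mathbb C[w,w',\dots]$ and has transcendence degree at least $\delta$. The two rings are therefore isomorphic, and $f$ is a principal series of $w$. Hence $\dim S\le\delta-2$.

Polynomials of degree at most $l$ in $\delta$ algebraically independent derivatives of $w$ form a space of dimension at least $l^\delta/\delta!$. The Laurent coefficients of such a polynomial at $z^j$, $j\le0$, are $O(l)$ polynomials on $S$ of degree $O(l)$. Their vanishing imposes $O(l^{\dim S+1})$ linear conditions. So for large $l$ some nonzero $G$ vanishes at every pole of $w$. ∎

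Put $v=(\phi,\dots,\phi^{(b-1)})$. Wherever $|w^{(j)}/w|\le\Theta$ for $0\le j\le n$, the relations (5) give
$$|w|\le C(\Theta+|v|^{1/2}),\qquad|v'|\le C(|v|+|w|).\tag{15}$$

**Lemma 9.** *$F$ and $G$ have exponential type.*

*Proof.* We may assume that $w(0)\ne0,\infty$. Let $T=T(r,w)$ be the Nevanlinna characteristic. By Borel's lemma, $T(r+1/T,w)\le2T$ outside a set of finite measure. For such $r$, the disc $|z|\le r+1/(2T)$ contains $O(rT^2)$ zeros and poles of $w$. Surround each by a disc of radius $(rT)^{-4}$.

Outside these discs, in $|z|\le r+1/(4T)$, the differentiated Poisson–Jensen formula gives $|w^{(j)}/w|\le(rT)^{C_j}$. Some circle $|z|=r'$ with $r\le r'\le r+1/(4T)$, and one of its radii, avoid all the discs. Apply (15) and Gronwall's inequality along this radius and circle. We obtain
$$\log^+|F|+\log^+|G|=O(r+\log T)\qquad\text{on }|z|=r'.$$
Since $w=F/G^p$, it follows that $T=O(r+\log T)$. So $T=O(r)$, and the lemma follows by the maximum principle. ∎

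Let $\mathcal H$ be the set of functions that satisfy a linear equation over $\mathbb C(z)$ whose finite singularities are all regular with rational exponents. It is a differential ring containing the algebraic functions and all $e^{\lambda z}$. It also contains every solution of $B(D)g=h$ with $h\in\mathcal H$.

**Lemma 10.** *$F$ and $G$ belong to $\mathcal H$.*

*Proof.* The order of $w$ is at most one. By Gundersen's estimate [16], on almost every ray we have $|w^{(j)}/w|\le|z|^j$ for each $j$ and large $|z|$. Take such a ray on which the exponentials $e^{\lambda z}$, for distinct roots $\lambda$ of $B$, have distinct growth rates. Rotate it to the positive axis.

Put $\varrho(g)=\limsup_{z\to+\infty}z^{-1}\log|g(z)|$, and call $g$ *tame* if $\sup_j\varrho(g^{(j)})<\infty$. We use two facts.

- If $g$ is tame, then $\varrho(g')\le\varrho(g)$. This follows from the Landau–Kolmogorov inequalities on unit intervals.
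- If $g$ is tame and $\varrho(g)\le\sigma$, then $B(D)g_1=g$ has a tame solution with $\varrho(g_1)\le\sigma$. For each factor $D-\lambda$, integrate from $+\infty$ when $\operatorname{Re}\lambda>\sigma$, and from a finite point otherwise.

By (15), $w$ is tame, and hence so is $\phi$. Put $\varrho_0=\varrho(w)$.

Suppose that $\varrho_0\le0$. For small $\eta>0$ and a fixed large $z_1$, the number
$$X=\sup_{z\ge z_1}|w|z^{-n-b}e^{-\eta z}$$
is finite. Integrating $B(D)\phi=w$ factor by factor gives $|v|\le C(1+X)z^{n+2b}e^{\eta z}$, with $C$ independent of $\eta$. By (15), $X\le C(1+X)^{1/2}$. Letting $\eta\to0$, we see that $w$ has polynomial growth on the ray.

If this happened on all the rays considered, the Phragmén–Lindelöf principle would make $F$ and $G$ polynomials, and $w$ would be rational. So we may assume that $\varrho_0>0$.

Write $\phi=\phi_0+\phi_1$ with $B(D)\phi_0=0$ and $\varrho(\phi_1)\le\varrho_0$. By (5), $\varrho(w^d-A(D)\phi_0)\le(d-1)\varrho_0$. The exponential polynomial $A(D)\phi_0$ has a single dominant term $\pi(z)e^{\lambda z}$. Hence a branch $w_0=\pi^{1/d}e^{\lambda z/d}$ satisfies $\varrho(w-w_0)\le\varrho_0-\eta$ for some $\eta\in(0,\varrho_0]$.

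Suppose that $w=h+g$, where $h\in\mathcal H$ is tame and $\varrho(g)\le\sigma\le\varrho_0-\eta$. Then $\phi=h_1+g_1$, with $h_1\in\mathcal H$ tame and $\varrho(g_1)\le\sigma$. Also
$$P(w)-P(h)=dw_0^{d-1}g+g_2,\qquad\varrho(g_2)\le(d-1)\varrho_0+\sigma-\eta .$$
Since $P(w)=A(D)\phi$, we get
$$g=\frac{A(D)h_1-P(h)}{dw_0^{d-1}}+\frac{A(D)g_1-g_2}{dw_0^{d-1}} .$$
The first fraction is a tame element of $\mathcal H$, and the second has $\varrho\le\sigma-\eta$. By induction, $w$ has such a decomposition for every $\sigma$. The same is then true of $F$ and $G$.

Write $F=h+g$ with $-\varrho(g)$ greater than the type of $F$. Let $\mathcal L$ be an operator with polynomial coefficients, of the kind defining $\mathcal H$, that annihilates $h$. The entire function $\mathcal LF=\mathcal Lg$ has type at most that of $F$. The indicator of a nonzero entire function is never below minus its type, so $\mathcal LF=0$. The same argument applies to $G$. ∎

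**The case of infinitely many poles.** Choose a pole $z_0$ of $w$ that is an ordinary point of the linear equations for $F$ and $G$. Let $\Sigma$ be the Zariski closure of the trajectory $(z,F,F',\dots,G,G',\dots)$ in the phase space of these equations.

The trajectory meets no proper invariant subvariety of $\Sigma$. In particular, $\Sigma$ is smooth at the point of the trajectory over $z_0$. The rational function $w=F/G^p$ is not regular there, so a component $\Pi$ of its polar divisor passes through this point. It follows that $\Pi$ is not invariant.

Expansion along the flow at the generic point of $\Pi$ embeds $\mathbb C(\Sigma)$ in $\mathbb C(\Pi)((z))$. The restriction of this divisorial valuation to $K_w$ is again divisorial. So the image of $w$ is a principal series, contrary to our assumption.

**The case of finitely many poles.** Here $G$ is a polynomial in $z$, so $w\in\mathcal H$. Consider the minimal linear equation of $w$ over $\mathbb C(z)$ and its Picard–Vessiot ring.

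Embedding this ring in the ring of formal solutions at infinity grades it by the exponential factors $e^{\omega}$. The corresponding exponential torus $\mathbb T$ is a connected subgroup of the differential Galois group [17, Chapters 3 and 8]. Write $w=\sum w_\omega$ for the decomposition into homogeneous components.

We can choose the embedding so that some $\omega\ne0$ occurs. Otherwise all Galois conjugates of $w$ would have degree zero. They span the solution space, so infinity would be a regular singularity and $w$ would be rational.

The $\omega$ generate a torsion-free group. Order it so that the largest degree $\omega_0$ occurring in $w$ is positive. The component of (1) of degree $d\omega_0$ is $B(D)w_{\omega_0}^d=0$. A homogeneous exponential polynomial has only one exponent, so
$$w_{\omega_0}^d=\pi(z)e^{\lambda z},\qquad\deg\pi<b.\tag{16}$$

For $\theta\in\mathbb T$ the function $\theta w=\sum\theta(\omega)w_\omega$ solves (1). The differences $\theta w-w$ span all $w_\omega$ with $\omega\ne0$, even when $\theta$ is restricted to a neighborhood of the identity. Continue these functions along any path to a point $z_0$.

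Suppose that $w$ has a pole at $z_0$. Since $w\in\mathcal H$, each $\theta w$ is a Puiseux series with logarithms. Its coefficient of $(z-z_0)^{-p}$ is continuous in $\theta$ and, by Lemma 1, takes finitely many values. It is therefore constant. By Lemma 1 again, $w_{\omega_0}$ has only exponents at least $n$. This contradicts (16) and (7).

So $w$ is entire. By continuous dependence on initial data, $\theta w$ is holomorphic at $z_0$ for $\theta$ near the identity. Hence every $w_\omega$ is entire, and by (16), $w_{\omega_0}$ is a polynomial times an exponential.

For $\omega<\omega_0$, the component of (1) of degree $(d-1)\omega_0+\omega$ has the form
$$B(D)\big(dw_{\omega_0}^{d-1}w_\omega+S_1\big)=S_2,$$
where $S_1,S_2$ are differential polynomials in the components of degree greater than $\omega$. By descending induction, $w_{\omega_0}^{d-1}w_\omega$ is a homogeneous exponential polynomial. Thus $w_\omega$ is a rational function times an exponential. Being entire, it is a polynomial times an exponential. So $w$ is an exponential polynomial, and the theorem is proved. ∎

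## 7. Traveling wave solutions of the damped and Ostrovsky equations

Let $B=D^b$ with $b\ge1$. None of (2)–(4) has this form. If an exponential polynomial solves (1), each nonzero vertex $\lambda$ of the convex hull of its exponents and the origin satisfies $B(d\lambda)=0$. So for this $B$ it is a polynomial, and all meromorphic solutions belong to $W$.

Consider the damped equations
$$u_t+P(u)_x+\sum_{j=2}^mc_j\partial_x^ju=\alpha u,\qquad\alpha c_m\ne0,\quad m\ge2.$$
Their traveling waves satisfy (1) with $B=D$ and $A(0)\ne0$. Hence, for every order $m$ and every nonlinear polynomial $P$, all meromorphic traveling waves belong to $W$. This includes the damped Kuramoto–Sivashinsky and Kawahara equations. For the damped KdV equation, the case $\lambda=0$ of section 4 recovers the absence of poles found in [1].

For the rotation-modified Ostrovsky equation
$$(u_t+uu_x+\beta u_{xxx})_x=\gamma u,\qquad\beta\gamma\ne0,$$
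we have $b=p=2$. By (7) its traveling waves have no poles, so all the meromorphic ones are polynomials.

Finally, in [1] only rational solutions were found for the partial cases of the Kuramoto–Sivashinsky and Kawahara equations. These cases reduce to (8) with $d=2$, constant $q$ and $n=3,4$. They also have the elliptic solutions of Lemma 4(c):

- $y=30\wp'$ with $g_2=0$ solves $y'''=y^2+540g_3$;
- $y=840\wp^2-84g_2$ with $g_3=0$ solves $y''''=y^2-5796g_2^2$.
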